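\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Settling length and radius of convergence for the entropy rate
expansion of a Hidden Markov Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Markov chain with positive transition probabilities is observed in
noise of strength $\eps$, the coefficient of $\eps^k$ in the entropy rate
can be read off a system of length $\lceil (k+3)/2\rceil$. We find the
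optimal form of this statement when transitions may be forbidden. Length
$2k+1$ determines the coefficient of $\eps^k\log\eps$, length $2k+2$
determines that of $\eps^k$, and neither can be reduced. This is a third of
the length previously known to suffice. We then compute the exact radius of
convergence of the expansion for all irreducible two-state chains observed
through a binary symmetric channel. If exactly one transition is forbidden,
the radius is zero.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} a stationary Markov chain $\{X_N\}$ on $s$ states,
with transition matrix $M=\{m_{ij}\}$ and stationary law $\mu$. Passing each
symbol through the channel $R=\{r_{ij}\}=I+\eps T$ produces a
\emph{Hidden Markov Process (HMP)} $\{Y_N\}$. Here $\eps>0$ is small,
$t_{ij}\ge0$ for $i\ne j$, and the rows of $T$ sum to zero. We allow $M$ to
have zero entries.

Write $[Y]_i^j=(Y_i,\dots,Y_j)$, and let $P(y)$ be the probability of an
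output word $y$ of length $|y|$. The conditional entropies
\begin{equation}
C_N=H(Y_N\mid[Y]_1^{N-1})=H([Y]_1^N)-H([Y]_1^{N-1})
\end{equation}
decrease to the entropy rate $\bar H$ \cite{Cover}. Logarithms are natural.

For strictly positive $M$, Zuk, Domany, Kanter and Aizenman \cite{ZDKA}
proved a conjecture of \cite{ZKD}: the $k$-th Taylor coefficient of $C_N$ at
$\eps=0$ `settles' at that of $\bar H$ once $N\ge\lceil(k+3)/2\rceil$. They
assumed analyticity. Han and Marcus proved this assumption \cite{HM06} and
extended the result to a class they call Black Holes \cite{HM07}. If $M$ has
zeros, logarithmic terms appear \cite{OW}. For binary chains in symmetric
noise the coefficients of $\eps\log\eps$ and $\eps$ are given by $C_3$ and
$C_4$ \cite{HM09}. The best result to all orders that we know is that of
\cite{HM10}, which gives $\bar H=C_{6k+7}+O(\eps^{k+1})$ at any `weak Black
Hole' and does not address convergence. For positive $M$ the radius of
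convergence was estimated numerically in \cite{ZKD} and left open in
\cite{ZDKA2}. Lower bounds on the domain of analyticity were given in
\cite{HMP}.

Here we replace $6k+7$ by $2k+3$ and show that this is optimal. We also
determine the radius of convergence for the binary symmetric channel, and
show that the analyticity behind \cite{ZDKA} does not survive a forbidden
transition, even when the logarithmic terms are removed.

\section{Theorem Statements and Proofs}

The first theorem holds in the setting of \cite{HM10}. Let
$\Delta_a(i,j)=P(X_t=j,Y_t=a\mid X_{t-1}=i)$. Call the {\it HMP} a
\emph{weak Black Hole} if $\mu$ and the matrices $\Delta_a$ are analytic at
$\eps=0$ and each $\Delta_a$ has rank at most one there. The process above,
with $\Delta_a(i,j)=m_{ij}r_{ja}$, is a weak Black Hole for every $M$ and
$T$. Discarding words with $P(y)\equiv0$, we have
$P(y)=\eps^{o_y}\tilde P_y(\eps)$ with an integer $o_y\geq 0$ and
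$\tilde P_y(0)>0$. Hence, for small $\eps>0$,
\begin{equation}
C_N=\sum_{k\ge0}\big(C_N^{(k)}+D_N^{(k)}\log\eps\big)\eps^k .
\end{equation}

\begin{theorem}\label{thm1}
(a) At every weak Black Hole,
\begin{equation}\label{gap}
C_{2k}-\bar H=O\big(\eps^k\log(1/\eps)\big),\qquad
C_{2k+1}-\bar H=O(\eps^k).
\end{equation}
Thus $\bar H$ has an asymptotic expansion
$\sum_k(C^{(k)}+D^{(k)}\log\eps)\eps^k$, and
\begin{equation}\label{settle}
N\ge2k+1\ \Rightarrow\ D_N^{(k)}=D^{(k)},\qquad
N\ge2k+2\ \Rightarrow\ C_N^{(k)}=C^{(k)}.
\end{equation}
The series $\sum_kD^{(k)}\eps^k$ has a positive radius of convergence.

(b) Let $R=I+\eps T$, and suppose that $m_{aa}=0$ and
$\mu_am_{ab}m_{ba}t_{ba}>0$ for some states $a,b$. Then both orders in
(\ref{gap}) are attained, and both thresholds in (\ref{settle}) are exact,
for every $k\ge1$.
\end{theorem}

The second theorem concerns the other series. Take states $\{0,1\}$ and the
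binary symmetric channel $r_{01}=r_{10}=\eps$. Let $M$ be irreducible. We
exclude the case $m_{00}=m_{11}=0$, in which $\bar H$ is just the binary
entropy $h(\eps)$. Put $\theta=\det M=m_{00}+m_{11}-1$ and
$g=\sqrt{m_{01}m_{10}}$, and define $L\in[1,\infty]$ by
\begin{equation}\label{Ldef}
\sqrt L=\frac{1+\theta+\sqrt{(1+\theta)^2-4g^2}}{2g}\quad(\theta\ge0),
\qquad
\sqrt L=\frac{g+\sqrt{-\theta}}{\min(m_{00},m_{11})}\quad(\theta\le0).
\end{equation}

\begin{theorem}\label{thm2}
The radius of convergence of $\sum_kC^{(k)}\eps^k$ is $\rho=1/(L-1)$. More
precisely:

(a) If $M$ is strictly positive, $\bar H$ continues analytically to the
interior of the ellipse
$\cE=\{\eps\in\mathbb C:|\eps|+|1-\eps|\le1+2\rho\}$. If $\rho<\infty$, it
is singular at $\eps=-\rho$.

(b) If $M$ has a zero entry, the series diverges for every $\eps\ne0$.
\end{theorem}

For the symmetric chain with flip probability $p<1/2$ this gives
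\begin{equation}
\rho=\frac12\Big(\frac{1-p}{\sqrt{1-2p}}-1\Big).
\end{equation}
Here $1+2\rho=1/(1-2d)$, where $d$ is Gray's critical distortion
\cite{Gray}. A channel with negative $\eps$ is the inverse of a true one,
and Gray found the point at which the inverse stops producing nonnegative
probabilities. The content of the theorem is that $\bar H$ is singular
there and at no closer complex point.

The proofs use two ideas. First, the dependence that crosses a word is
measured by $2\times2$ minors, which gain a factor $\eps$ with each symbol.
Second, the singularities come from rare long periodic stretches of the
output, as in Griffiths' mechanism for disordered magnets \cite{Griffiths}.
Throughout, $c$ and $K$ denote positive constants that may change from line
to line, and $f\asymp f'$ means $cf'\le f\le Kf'$.

\subsection{The Settling Length}

\begin{lemma}\label{lem:minor}
Let $A$ be a nonnegative $s\times s$ matrix with total mass $P>0$, whose
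$2\times2$ minors are at most $d$ in modulus. If $\tau=s^4d/P^2\le1/2$, then
a pair of variables with joint law $A/P$ has mutual information at most
$\tau\log(s^2/\tau)$.
\end{lemma}

\begin{pf}
We have
$PA_{ij}-\sum_lA_{il}\sum_kA_{kj}=\sum_{k,l}(A_{ij}A_{kl}-A_{il}A_{kj})$. So
$A/P$ is within $\ell_1$-distance $\tau$ of the product of its marginals.
The mutual information is the difference of the entropies of these two laws.
Laws on $s^2$ points within distance $\tau\le1/2$ have entropies within
$\tau\log(s^2/\tau)$ \cite[Thm.~17.3.3]{Cover}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm1}]
Birch's bound $\bar H\ge H(Y_{n+1}\mid[Y]_1^n,X_0)$ \cite{Birch} and data
processing give
\begin{equation}
0\le C_{n+1}-\bar H\le\sum_{|y|=n}P(y)\,I(X_0;X_n\mid[Y]_1^n=y).
\end{equation}
Given $y$, the law of $(X_0,X_n)$ is $A/P(y)$ with
$A=\diag(\mu)\Delta_{y_1}\cdots\Delta_{y_n}$. The $2\times2$ minors of each
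$\Delta_a$ are $O(\eps)$, so by the Cauchy--Binet formula those of $A$ are
$O(\eps^n)$. If $2o_y\ge n$, the term of $y$ is at most
$P(y)\log s=O(\eps^{o_y})$. If $2o_y<n$, it is
$O(\eps^{n-o_y}\log(1/\eps))$ by Lemma \ref{lem:minor}. Taking $n=2k-1$ and
$n=2k$ proves (\ref{gap}). The bound for $C_N-\bar H$ also holds for
$C_N-C_{N'}$ with $N'>N$. This gives the expansion and (\ref{settle}).

Next,
\begin{equation}\label{DN}
D_N(\eps):=\sum_kD_N^{(k)}\eps^k=\sum_{|y|=N-1}o_yP(y)-\sum_{|y|=N}o_yP(y).
\end{equation}
Since $o_y\le KN$, we have $|D_N|\le K^N$ on a fixed complex disc. Cauchy's
estimate with $N=2k+1$ gives $|D^{(k)}|\le K^{k+1}$.

For (b), every hidden path of length $j$ has at least $\lfloor j/2\rfloor$
symbols other than $a$, and $abab\cdots$ has exactly that many. Hence
$P(a^j)\asymp\eps^{\lfloor j/2\rfloor}$. Now
\[
C_{n+1}-\bar H\ge C_{n+1}-C_{n+2}=I(Y_0;Y_{n+1}\mid[Y]_1^n)
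=\sum\big[P\log(P/Q)-P+Q\big].
\]
The sum is over words $iyj$ with $|y|=n$, where $P=P(iyj)$ and
$Q=P(iy)P(yj)/P(y)$. All its terms are nonnegative; keep that of $a^{n+2}$.
For $n=2k$ we have $P\asymp\eps^{k+1}$ and $Q\asymp\eps^k$, so the term is
$\asymp\eps^k$. For $n=2k-1$ we have $P\asymp\eps^k$ and
$Q\asymp\eps^{k+1}$, so it is $\asymp\eps^k\log(1/\eps)$. Therefore
$C_{2k+1}^{(k)}\ne C^{(k)}$ and $D_{2k}^{(k)}\ne D^{(k)}$.
\end{pf}

\subsection{Analyticity in the Ellipse}

From now on we are in the setting of Theorem \ref{thm2}, and $P(y)$ is a
polynomial in the complex variable $\eps$. Put
$\delta=\theta\eps(1-\eps)$ and $\Gamma=\mu_0\mu_1\theta(1-2\eps)^2$. Writing
the table $[P(ayb)]_{a,b}$ as a product of $2\times2$ matrices gives
\begin{equation}\label{det}
P(0y0)P(1y1)-P(0y1)P(1y0)=\Gamma\delta^{|y|}.
\end{equation}
For $u,v\in[0,1]$, let $Z_y(u,v)$ be the function, affine in each variable,
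with $Z_y(a,b)=P(ayb)$ for $a,b\in\{0,1\}$. Let $\omega(u)=\min(u,1-u)$.

\begin{lemma}\label{lem:series}
For $0<\eps<1$,
\begin{equation}\label{series}
C_1-\bar H=\sum_{n\ge0}\sum_{|y|=n}\int_0^1\!\!\int_0^1
\omega(u)\omega(v)\,G_y\,du\,dv,\qquad
G_y=\frac{2\Gamma^2\delta^{2n}}{Z_y(u,v)^3}.
\end{equation}
\end{lemma}

\begin{pf}
Apply the second difference $f(0)-2f(1/2)+f(1)=\int_0^1\omega f''$ to
$Z_y\log Z_y$ in both variables. Summed over $|y|=n$, the result is
$I(Y_0;Y_{n+1}\mid[Y]_1^n)=C_{n+1}-C_{n+2}$. Also
$\partial_u^2\partial_v^2(Z\log Z)=2(Z\,\partial_u\partial_vZ
-\partial_uZ\,\partial_vZ)^2/Z^3$, and the bracket is the determinant
(\ref{det}).
\end{pf}

Assume now that $M$ is strictly positive. If $\theta=0$, then
$\bar H=h(\mu_1+\eps(\mu_0-\mu_1))$ and Theorem \ref{thm2}(a) is immediate.
If $\theta<0$ and $m_{00}=m_{11}$, flipping every second symbol changes the
sign of $\theta$ and preserves $\bar H$ and $L$. So, after relabelling, we
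may assume that either $\theta>0$, or $\theta<0$ and $m_{00}<m_{11}$.

Conjugation by $\diag(\sqrt{\mu_0},\sqrt{\mu_1})$ turns $M$ into the
symmetric matrix with diagonal $m_{00},m_{11}$ and off-diagonal entry $g$.
We factor this matrix as $FE$, with $F$ and $E$ positive, and put
$B(e)=E\diag(1-e,e)F$.

If $\theta>0$, let $\kappa=\sqrt L$, so that $g(\kappa+1/\kappa)=1+\theta$.
Define $\gamma$ by $m_{00}=g(\gamma\kappa+(1-\gamma)/\kappa)$. Then
$\theta=g^2\gamma(1-\gamma)(\kappa-1/\kappa)^2$, so $0<\gamma<1$. With
$\Sigma=g\diag(\gamma,1-\gamma)$, take
\begin{equation}\label{Bplus}
E=\begin{pmatrix}1&1/\kappa\\1&\kappa\end{pmatrix},\quad
F=\begin{pmatrix}\kappa&1/\kappa\\1&1\end{pmatrix}\Sigma,\quad
B(e)=\begin{pmatrix}(1-e)\kappa+e/\kappa&1/\kappa\\
\kappa&(1-e)/\kappa+e\kappa\end{pmatrix}\Sigma .
\end{equation}
If $\theta<0$, let $\kappa=\sqrt{Lm_{00}/m_{11}}>1$, so that
$\kappa+1/\kappa=2g/\sqrt{m_{00}m_{11}}$. With
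$\Sigma=\diag(\sqrt{m_{00}},\sqrt{m_{11}})$, $d_0=(1-e)m_{00}$ and
$d_1=em_{11}$, take
\begin{equation}\label{Bminus}
E=\begin{pmatrix}1&1/\kappa\\1&\kappa\end{pmatrix}\Sigma,\quad
F=\frac12\Sigma\begin{pmatrix}1&1\\\kappa&1/\kappa\end{pmatrix},\quad
B(e)=\frac12\begin{pmatrix}d_0+d_1&d_0+d_1/\kappa^2\\
d_0+d_1\kappa^2&d_0+d_1\end{pmatrix}.
\end{equation}
In both cases $B_0=B(\eps)$ and $B_1=B(1-\eps)$ have determinant $\delta$.
With the positive vectors $\va=(\sqrt{\mu_0},\sqrt{\mu_1})F$ and
$\vb=E(\sqrt{\mu_0},\sqrt{\mu_1})^t$, we have
$P(y)=\va B_{y_1}\cdots B_{y_n}\vb$ and
\begin{equation}\label{Zprod}
Z_y(u,v)=\va B(e_u)\,B_{y_1}\cdots B_{y_n}\,B(e_v)\vb,\qquad
e_u=(1-u)\eps+u(1-\eps).
\end{equation}
The next lemma uses an invariant complex cone, in the spirit of
\cite{Rugh,Dubois,HMP}.

\begin{lemma}\label{lem:ellipse}
On $\cE$ we have $\max4|\delta|<1$, $P(y)\ne0$, $Z_y\neq 0$ and
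$|Z_y|\ge c|\delta|^{|y|/2}$, uniformly in $y,u,v$.
\end{lemma}

\begin{pf}
On $\cE$, $4|\delta|\le|\theta|(1+2\rho)^2$, where
$1+2\rho=(L+1)/(L-1)$. If $\theta>0$, then
\[
\theta(1+2\rho)^2=\frac{\theta(1+\theta)^2}{(m_{00}-m_{11})^2+4\theta}
\le\frac{(1+\theta)^2}4<1 .
\]
If $\theta=-t^2<0$ with $0<t<1$, then $g\ge m_{00}$ and
$m_{00}\le(1-t^2)/2$. So $L-1\ge4t/(1-t^2)$ and
$t(1+2\rho)\le t+(1-t^2)/2<1$.

For $x\in\mathbb C^2$ put $q(x)=\re(x_0\bar x_1)$. Let $x$ be a nonzero row
and $x'$ a nonzero column with $q(x),q(x')\ge0$, not both equal to zero. By
(\ref{Bplus}) and (\ref{Bminus}), $xE$ and $Fx'$ are nonzero multiples of
$(1,z_1)$ and $(1,z_2)^t$, where $z_1,z_2$ lie in the disc with diameter
$[L^{-1/2},L^{1/2}]$, one of them in its interior. That is,
$1+|z_i|^2\le(L^{1/2}+L^{-1/2})\re z_i$, with one inequality strict. For
$z=z_1z_2$ we get
\[
(1+|z|)^2-|1-z|^2=2(|z|+\re z)\ge4\re z_1\re z_2
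>\frac{4L(1+|z_1|^2)(1+|z_2|^2)}{(L+1)^2}\ge\frac{4L(1+|z|)^2}{(L+1)^2}.
\]
Hence $1+|z|>(1+2\rho)|1-z|$. Now $xB(e)x'$ is a nonzero multiple of
$1-e+ez$. It can vanish only at $e=1/(1-z)$, which lies outside $\cE$.

A vector with $q\le0$ is annihilated by a nonzero vector with $q\ge0$. So
for $e\in\cE$ the matrix $B(e)$, acting on either side, maps $\{q>0\}$ into
itself. The Schwarz--Pick lemma for the right half-plane then reads
$q(xB(e))\ge|\det B(e)|\,q(x)$. Also, if $q(x),q(x')>0$, then
\[
|xx'|=|x_1x_0'|\,|x_0/x_1+x_1'/x_0'|\ge2\sqrt{q(x)q(x')}.
\]
For $\eps\in\cE$ we have $1-\eps\in\cE$ and $e_u\in\cE$, by symmetry and
convexity. By compactness, $q(\va B(e))$ and $q(B(e)\vb)$ are at least $c$
on $\cE$. The claims now follow from the product formulas.
\end{pf}

Thus $|G_y|\le K|\delta|^{n/2}$, and (\ref{series}) converges uniformly on
$\cE$. Since $P(0)P(1)\ne0$ there, $C_1$ is analytic on $\cE$. This proves
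the first claim of Theorem \ref{thm2}(a). As $\cE$ contains the disc
$|\eps|\le\rho$, the radius of convergence is at least $\rho$.

\subsection{The Singularity at $-\rho$}

Put $\eps=-\rho-c_0\eta$, with $c_0>0$ to be fixed, and regard $Z_y$ and
$G_y$ as functions of $\eta$. All estimates are uniform in $u,v$. Let $w$ be
the value of $|\delta|^{1/2}$ at $\eta=0$, so that $2w<1$.

Index rows and columns by $0,1$. Since $(1+\rho)/\rho=L$, the following
entries are negative multiples of $\eta$: the entry $(1-a,1-a)$ of $B_a$,
for $a=0,1$, if $\theta>0$; and the entry $(1,0)$ of $B_0$ if $\theta<0$.
All other entries of $B_0$ and $B_1$ are positive at $\eta=0$, and so are
the boundary vectors $\va B(e_u)$ and $B(e_v)\vb$.

Cut each word into \emph{blocks}. For $\theta>0$ these are the maximal
alternating subwords. For $\theta<0$ they are the maximal runs of zeros and
the individual ones. Denote their lengths by $\ell_1\ge\ell_2\ge\cdots$, with
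$\ell_2=0$ if there is only one block. Let
\[
S(x)=\frac{\sin\pi\sqrt x}{\pi\sqrt x}=\prod_{j\ge1}(1-x/j^2).
\]

\begin{lemma}\label{lem:scaling}
For a suitable $c_0$ and every fixed $r>0$, as $N\to\infty$,
\begin{equation}\label{scaling}
\frac{Z_y(\eta)}{Z_y(0)}=\prod_iS(\ell_i^2\eta)+O(1/N),
\end{equation}
uniformly over $|y|\le N$ and complex $|\eta|\le r/N^2$.
\end{lemma}

\begin{pf}
If $\theta>0$, let $t=2$ and let $\Pi$ be $B_0B_1$ or $B_1B_0$. If
$\theta<0$, let $t=1$ and $\Pi=B_0$. Then
$\hat\Pi=\Pi/\sqrt{\det\Pi}=I+\mathcal N+O(\eta)$, where $\mathcal N$ has a
single nonzero entry, positive and off the diagonal. The opposite entry of
$\hat\Pi$ is $-c\eta+O(\eta^2)$. Write
$\operatorname{tr}\hat\Pi=2\cos\phi$. Since
$\sin^2\phi=\det(\hat\Pi-\cos\phi\,I)$, we can fix $c_0$ so that
$\phi^2=\pi^2t^2\eta+O(\eta^2)$. For $j\le N$,
\[
\hat\Pi^j=\cos(j\phi)I+\frac{\sin j\phi}{\sin\phi}(\hat\Pi-\cos\phi\,I)
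=S(t^2j^2\eta)(I+j\mathcal N)+O(j^2|\eta|).
\]
The matrix $W$ of a block of length $\ell$ is a power of $\Pi$ times at most
one more letter. Hence
\begin{equation}\label{block}
W(\eta)=S(\ell^2\eta)W(0)+O(\ell^2|\eta|w^\ell),\qquad
\|W(0)\|\asymp\ell w^\ell .
\end{equation}

Consider the product (\ref{Zprod}) at $\eta=0$, with some of the block
matrices replaced by $w^\ell$ times the all-ones matrix. We claim that
replacing one more block, of length $\ell$, multiplies the product by at
most $K/\ell$.

Suppose $\theta>0$, and let the block start with $a$ and end with $b$. The
entry $(a,b)$ of $W(0)$ is at least $c\ell w^\ell$. The preceding block ends
with $a$, and column $a$ of $B_a$ is positive. So the row vector formed by
all factors on the left has a fraction at least $c$ of its mass in
coordinate $a$. This remains true if the left neighbor is an all-ones matrix
or the boundary vector. Likewise the vector on the right has a fraction at
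least $c$ of its mass in coordinate $b$, and the claim follows. Suppose
$\theta<0$. A run of zeros has strictly positive neighbors, so the same
argument applies. A single one has a strictly positive matrix, so replacing
it costs a bounded factor.

Now expand (\ref{Zprod}) using (\ref{block}). The boundary vectors change by
a relative amount $O(\eta)$. With
$S_i=e^{K\ell_i^2|\eta|}\ge|S(\ell_i^2\eta)|$, the error in (\ref{scaling})
is at most
\[
(1+K|\eta|)\prod_i(S_i+K\ell_i|\eta|)-\prod_iS_i .
\]
This is $O(1/N)$, because $\sum_i\ell_i\le N$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm2}(a)]
It remains to show that $-\rho$ is singular. Let $G_y^{(k)}$ be the
coefficient of $\eta^k$ in $G_y$, and $n=|y|$. We have $0<G_y(0)\le Kw^n$.
The factor $\Gamma^2\delta^{2n}$ changes by a relative amount $O(1/N)$ in
the range of Lemma \ref{lem:scaling}. Also $|S(x)|\ge e^{-K|x|}$ for
$|x|\le3/4$. So if $n\le N$, $\ell\ge\max(\ell_1,cN)$ and $N$ is large, then
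\begin{equation}\label{cauchy}
|G_y|\le Kw^n\ \text{ for }|\eta|\le\frac1{2\ell^2},\qquad\text{and hence}
\qquad|G_y^{(k)}|\le Kw^n(2\ell^2)^k ,
\end{equation}
with $K$ depending on the constant $c$.

Take $\ell=N=n$ and use Lemma \ref{lem:ellipse}. The $n$-th term of
(\ref{series}) is then analytic, and exponentially small in $n$, within
distance $c/n^2$ of $[-\rho,0]$. So the series may be differentiated term by
term on that interval. The $k$-th one-sided Taylor coefficient of
$C_1-\bar H$ at $\eta=0$ is therefore
$A_k=\sum_y\iint\omega(u)\omega(v)G_y^{(k)}\,du\,dv$.

Put $\alpha=2/\log(1/w)$ and
$\cM_k=\max_{\ell>0}w^\ell\ell^{2k}=(\alpha k/e)^{2k}$. The maximum is at
$\ell=\alpha k$. Fix constants $0<\alpha_1<\alpha<\alpha_2$, let $k$ be
large, and split the words into four classes. In the last three we take
$N=\lfloor\alpha_2k\rfloor$.

1) $n>\alpha_2k$. By (\ref{cauchy}) with $\ell=N=n$, these words contribute
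in modulus at most
\[
K\sum_{n>\alpha_2k}(2w)^n(2n^2)^k\le(2w)^{\alpha_2k/2}(Kk^2)^k .
\]
This is at most $2^{-k}\cM_k$ if $\alpha_2$ is large.

2) $n\le N$ and $\ell_1\le\alpha_1k$. By (\ref{cauchy}) with
$\ell=\alpha_1k$, these contribute at most
$K(2\alpha_1^2k^2)^k\le K2^{-k}\cM_k$ if $\alpha_1$ is small.

3) $n\le N$, $\ell_1>\alpha_1k$ and $\ell_2>\ell_1/2$. For given
$n,\ell_1,\ell_2$ there are at most $4n^22^{n-\ell_1-\ell_2}$ such words. By
(\ref{cauchy}) with $\ell=\ell_1$ and $2w<1$, they contribute at most
\[
Kk^5\,2^k\max_\ell w^{3\ell/2}\ell^{2k}=Kk^5(8/9)^k\cM_k .
\]

4) $n\le N$, $\ell_1>\alpha_1k$ and $\ell_2\le\ell_1/2$. On the disc
$|\eta|\le3/\ell_1^2$ we have
$\prod_iS(\ell_i^2\eta)=(1-\ell_1^2\eta)Q(\eta)$, where $|Q|\asymp1$ and $Q$
is positive on the real axis. By (\ref{scaling}) and Rouch\'e's theorem,
$Z_y$ has exactly one zero $\eta_1$ in this disc, and
$\ell_1^2\eta_1=1+O(1/k)$. The zero is real, because $Z_y$ has real
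coefficients. By the maximum principle,
$G_y=G_y(0)(1-\eta/\eta_1)^{-3}\tilde Q(\eta)$ with $\tilde Q$ analytic and
$\tilde Q=Q^{-3}+O(1/k)$ on the disc. The residue theorem gives
\[
G_y^{(k)}=G_y(0)\,\eta_1^{-k}\binom{k+2}2\big(\tilde Q(\eta_1)+O(1/k)\big)
\ge c\,G_y(0)\,\ell_1^{2k}>0 .
\]
So no cancellation occurs in this class. It contains a word made of one
block of length $\ell=\lfloor\alpha k\rfloor$, for which
$G_y(0)\ge cw^\ell\ell^{-3}$ by (\ref{block}). The class thus contributes at
least $ck^{-3}\cM_k$.

Altogether $A_k\ge ck^{-3}\cM_k$ for large $k$, and $A_k^{1/k}\to\infty$.
Since $C_1$ is analytic at $-\rho$, $\bar H$ is not.
\end{pf}

\subsection{Divergence for a Forbidden Transition}

After relabelling, $m_{11}=0$ and $m_{01}=p\in(0,1)$. Then $o_y$ is the sum
of $\lfloor\ell/2\rfloor$ over the maximal runs $1^\ell$ of $y$. Put
$\lambda=\eps/(1-\eps)$, $f_y(i)=P([Y]_1^n=y,X_{n+1}=i)$ and
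$\xi_y=pf_y(0)/f_y(1)$. For the empty word $\xi=1$, and for $b\in\{0,1\}$,
\begin{align}
\xi_{yb}&=1-p+p\lambda^{1-2b}/\xi_y,&
f_{yb}(1)&=r_{0b}\,\xi_yf_y(1),\label{rec}\\
pP(y)&=f_y(1)(\xi_y+p),&
pP(yb)&=r_{0b}f_y(1)(\xi_y+p\lambda^{1-2b}).\label{prob}
\end{align}
The next lemma is a form of the parabola theorem for continued fractions
\cite{JT}.

\begin{lemma}\label{lem:slit}
There is $r_0>0$ with the following property. Let $|\eps|\le r_0$,
$\eps\notin[-r_0,0]$, and $\zeta=\sqrt\lambda$ with $\re\zeta>0$. Then every
$\xi_y$ lies in the half-plane
$U=\{\xi:\re(\zeta\xi)\ge\frac{1-p}2\re\zeta\}$. On $U$ we have
$\re(\zeta(\xi+p\lambda^j))>0$ for $j=0,\pm1$. In particular $P(y)\ne0$.
\end{lemma}

\begin{pf}
Clearly $1\in U$. Let $z=\zeta\xi$ and $d=\frac{1-p}2\re\zeta$. A one maps
$z$ to $(1-p)\zeta+p/z$, which preserves $\re z\ge d$. A zero maps $z$ to
$(1-p)\zeta+p\lambda^2/z$. As $1/z$ lies in the disc with diameter
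$[0,1/d]$,
\[
\re(\lambda^2/z)\ge\frac{\re\lambda^2-|\lambda|^2}{2d}
=-\frac{(\im\lambda)^2}d\ge-\frac{8|\lambda|\re\zeta}{1-p}.
\]
So $\re z\ge d$ is again preserved if $r_0$ is small. The second claim
follows from $\re\zeta^{\pm1}>0$ and $\re\zeta^3\ge-3|\lambda|\re\zeta$.
\end{pf}

For $-r_0\le x<0$, let $\nu_y(x)$ be the number of zeros of $P(y)$ in
$[x,0]$, with multiplicity. If $x$ is not a zero, the argument of $P(y)$,
continued from $\eps>0$ through the upper half-disc, reaches $\pi\nu_y(x)$
at $x$. Put $\nu_y'=\nu_y-o_y$, and define the continuous function
\begin{equation}
J_N(x)=\sum_{|y|=N}\nu_y'(x)P(y)-\sum_{|y|=N-1}\nu_y'(x)P(y),
\end{equation}
with $P(y)$ evaluated at $\eps=x$. The function $C_N-D_N\log\eps$ is
analytic in the disc $|\eps|<r_0$ off the negative axis, and across that
axis it jumps by $-2\pi iJ_N$. On $|\eps|=r_0$ it is bounded by $K^N$, since
$P(y)$ has degree at most $N$. Cauchy's formula gives
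\begin{equation}\label{disp}
C_N^{(k)}=-\int_{-r_0}^0J_N(x)\,x^{-k-1}dx+O(K^Nr_0^{-k}).
\end{equation}

\begin{lemma}\label{lem:jump}
$|J_{N+1}(x)-J_N(x)|\le K(K|x|)^{(N-1)/2}$.
\end{lemma}

\begin{pf}
By (\ref{DN}), the terms with $o_y$ give $D_{N+1}-D_N$. This polynomial is
bounded by $K^N$ on the unit disc, and vanishes at $0$ to order more than
$(N-1)/2$ by Theorem \ref{thm1}. So it obeys the bound.

The remaining terms are $\sum_{|y|=N-1}\sum_{a,b}A_{ab}\nu_{ayb}$. Here
$a,b\in\{0,1,\emptyset\}$ and $A_{ab}=\pm P(ayb)$, with the minus sign when
exactly one of $a,b$ is empty. By continuity we may assume that no $A_{ab}$
vanishes. The rows and columns of $A$ sum to zero, so all its $2\times2$
minors are $\pm\Gamma\delta^{N-1}$ by (\ref{det}). Let $A_{a'b'}$ be an
entry of largest modulus. The inner sum equals
\[
\sum_{a\ne a',\,b\ne b'}A_{ab}\,
(\nu_{ayb}-\nu_{ayb'}-\nu_{a'yb}+\nu_{a'yb'}).
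\]
The bracket is $1/\pi$ times the boundary value of the argument of
$\chi=A_{ab}A_{a'b'}/(A_{ab'}A_{a'b})$. In the upper half-disc, by
(\ref{prob}), $\chi$ is the ratio of two values on $U$ of one M\"obius map,
which has neither zero nor pole in $U$. The image of $U$ is convex and omits
$0$, so $\chi$ is never negative there. The bracket is therefore $0$ or
$\pm1$, and is nonzero only if $\chi(x)<0$. In that case
$|A_{ab}|^2\le|A_{ab}A_{a'b'}|\le|\Gamma\delta^{N-1}|$. Summing over $y$
proves the lemma.
\end{pf}

\begin{lemma}\label{lem:points}
For large even $m$ there are points $x_m<0$, with $|x_m|\asymp m^{-2}$, such
that $\nu_y'(x_m)=0$ whenever $|y|\le m/2$, and
$|J_{3m/2}(x_m)|\ge c|px_m|^{(m-1)/2}$.
\end{lemma}

\begin{pf}
As $\eps\to x<0$ from above, $\arg\zeta\to\pi/2$. By Lemma \ref{lem:slit},
the arguments of $\xi_y$ and $\xi_y+p$ tend to $0$ if these numbers are
positive at $x$, and to $-\pi$ if they are negative. So, when none of them
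is zero or infinite, (\ref{rec}) and (\ref{prob}) give
\begin{equation}\label{count}
\nu_y=\#\{\text{ones in }y\}
-\#\{\text{proper prefixes }y'\text{ with }\xi_{y'}<0\}
-\mathbf 1\{\xi_y<-p\}.
\end{equation}
Put $\Lambda=\sqrt{p/|\lambda|}$, define a small $\beta>0$ by
$2\Lambda\sin\beta=1-p$, and use the coordinate $\psi$ modulo $\pi$ given by
\[
\xi=\Lambda\sin\psi/\cos(\psi-\beta).
\]
A one acts by $\psi\mapsto\psi+\beta+\pi/2$. For bounded $\xi$ we have
$\psi=2\beta\xi/(1-p)+O(\beta^3)$. Let $\sigma=2p/(1-p)$. Up to
$O(\beta^3)$, the values $\xi=0,-p,\infty$ correspond to
$\psi=0,-\sigma\beta,\pi/2+\beta$. Fix $\vartheta\in(0,1)$ such that
$\vartheta-\sigma$ and $\vartheta-2\sigma$ are not integers, and define
$x_m$ by $\beta=\pi/(2m+2\vartheta)$.

Let $N=3m/2$ and consider words of length at most $N$. We claim that each
zero resets $\xi$ to $1-p+O(\lambda)$. Suppose this holds so far. After
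$j\ge0$ ones of the current run,
\[
\psi=\psi_j=(j+2)\beta+j\pi/2+O(\beta^3),
\]
with an extra $\sigma\beta$ if the run starts the word. By the choice of
$\vartheta$, $\psi$ is at distance at least $c\beta$ from each of the three
values above. In particular $|\xi|\ge\Lambda|\sin\psi|\ge c$, and the next
zero again resets $\xi$ as claimed. Moreover, the position of $\xi$ relative
to $0$ and $-p$ depends only on $j$ and on whether the run starts the word.

For $j\le m/2$ we have $\xi>0$ if $j$ is even and $\xi<-p$ if $j$ is odd.
Then (\ref{count}) gives $\nu_y=o_y$, which is the first assertion.

For a word containing a zero, (\ref{count}) makes $\nu_y'$ a sum of
contributions of the initial run, the final run and the interior runs, each
depending only on the length of the run. In an interior run, $\xi<0$ exactly
for odd $j\le m-3$ and for even $j\ge m$. So an interior run of length
$\ell$ contributes $1$ if $\ell$ is odd and $\ell\ge m-1$, and $0$
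otherwise. By stationarity, the contributions of the end runs cancel in
$J_N$, except for multiples of $P(1^N)$, $P(1^{N-1})$, $P(01^{N-1})$ and
$P(1^{N-1}0)$. These polynomials vanish at $0$ to order at least $N/2-1$.
Thus
\[
J_N(x_m)=\sum_{\substack{m-1\le\ell\le N-2\\\ell\text{ odd}}}P(01^\ell0)
+O(K^N|x_m|^{N/2-1}).
\]
Finally, $|\cos(\psi_j-\beta)|=|\sin\psi_{j-1}|$ and
$|x_m|\Lambda=|\delta|^{1/2}$. So the product in (\ref{rec}) telescopes, and
$|P(01^\ell0)|\asymp|\delta|^{\ell/2}\Lambda|\sin\psi_\ell|$. The term
$\ell=m-1$ is at least $c|\delta|^{(m-1)/2}$ in modulus. The later terms
total $O(\Lambda|\delta|^{(m+1)/2})$, and $\Lambda|\delta|\to0$. Since
$|\delta|\ge p|x_m|$, the second assertion follows.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm2}(b)]
Decrease $r_0$ if necessary. By Lemma \ref{lem:jump}, $J_N$ converges
uniformly to a continuous function $J$, and
\begin{equation}\label{Jtail}
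|J(x)-J_N(x)|\le K(K|x|)^{(N-1)/2}.
\end{equation}
With Lemma \ref{lem:points} this gives $J(x_m)\ne0$ for all large even $m$.
Since $\nu'_y(x)$ decreases as $x$ increases to $0$, the same lemma gives
$J_N(x)=0$ for $N\le c|x|^{-1/2}$. Hence
$|J(x)|\le K\exp(-c|x|^{-1/2})$.

Suppose the series has a positive radius of convergence, so that
$|C^{(k)}|\le K^{k+1}$. Take $N=2k+3$ in (\ref{disp}) and (\ref{Jtail}).
Then $C_N^{(k)}=C^{(k)}$ by Theorem \ref{thm1}, and we obtain
$|\int J(x)x^{-k-1}dx|\le K^{k+1}$. Substitute $x=-t^{-2}$ and put
\[
\Phi(z)=\int_{r_0^{-1/2}}^\infty J(-t^{-2})\cos(zt)\,\frac{dt}t .
\]
The integrand decays exponentially, so $\Phi$ is analytic in a strip around
the real line and square integrable on that line. Its coefficient of
$z^{2k}$ is at most $K^{k+1}/(2k)!$ in modulus, and the odd coefficients
vanish. So $\Phi$ is entire of exponential type. By the Paley--Wiener
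theorem \cite[Thm.~19.3]{Rudin}, such a function is the Fourier transform of
a function with compact support. Hence $J(-t^{-2})=0$ for all large $t$,
which contradicts $J(x_m)\ne0$.
\end{pf}

\section{Conclusion}

The coefficients of the entropy rate settle for every Markov chain, but the
length needed depends sharply on the support of $M$. For positive binary
chains with $\theta\ne0$, (\ref{series}) gives
$C_N-\bar H\asymp\eps^{2N-2}$, so the threshold of \cite{ZDKA} is exact for
even $k$. One forbidden transition multiplies that threshold by about four,
and Theorem \ref{thm1} shows that no weak Black Hole is worse. It also turns
a convergent expansion into a divergent one, although the logarithmic part
always converges.

For the symmetric chain with $p\le1/2$, the radius of convergence behaves as
$p^2/4$ for small $p$, and reaches $1/2$ only for
$p\ge2\sqrt3-3\approx0.464$. We have not determined the radius for
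asymmetric channels or larger alphabets, nor the exact settling length of
each individual chain with more than two states.

\end{document}
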